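\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ro}{\mathbb R}
\newcommand{\rr}[1]{\mathbb R^{#1}}
\newcommand{\zz}[1]{\mathbb Z^{#1}}
\newcommand{\tor}[1]{\mathbb T^{#1}}
\newcommand{\cS}{\mathscr S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\WF}{\mathrm{WF}_G}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\dd}{\mathrm d}

\title[Gabor singularities in periodic media]{Propagation of Gabor singularities in periodic media}
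\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the smoothness of the Schr\"odinger fundamental solution, and the motion of the Gabor wave front set along straight lines, are stable under small periodic perturbations of the Euclidean metric on $\rr d$ if and only if $d\le 2$. The failure for $d\ge3$ is caused by elliptic contractible closed geodesics, which we construct on tori arbitrarily $C^\infty$-close to the flat one. In every dimension we extend Nakamura's propagation theorem for the homogeneous wave front set to periodically oscillating long-range coefficients, whose derivatives decay no faster than the coefficients themselves.
\end{abstract}

\keywords{Gabor wave front set, homogeneous wave front set, Schr\"odinger equation, fundamental solution, periodic metric, KAM tori, Arnold diffusion. MSC 2020 codes: 35A18, 35A21, 35Q41, 37J40, 53C22.}

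\maketitle

\section{Introduction}

This paper determines how global singularities move under Schr\"odinger equations whose coefficients keep oscillating at infinity. We measure singularities by H\"ormander's Gabor wave front set $\WF$ \cite{Hormander1}. By a theorem of Schulz and Wahlberg \cite{SW} it coincides with the homogeneous wave front set of Nakamura \cite{Nakamura}, and we use it mostly in that form. For the free equation $i\partial_tu=-\frac12\Delta u$ one has
\begin{equation}\label{freelaw}
\WF(u(t))=\{(y+t\eta,\eta):\ (y,\eta)\in\WF(u(0))\},
\end{equation}
and the fundamental solution $E(t,x,y)$ is smooth for $t\neq0$. The question is which perturbations preserve these two facts.

Much is known when the perturbation behaves like a symbol, so that differentiation improves its decay. Craig, Kappeler and Strauss \cite{CKS} proved microlocal smoothing for asymptotically flat metrics. Wunsch \cite{Wunsch} and Hassell and Wunsch \cite{HW} treated scattering metrics, and Nakamura \cite{Nakamura} treated long-range metrics with subquadratic potentials. For the Euclidean metric, smoothness of $E$ with subquadratic potentials is due to Yajima \cite{Yajima} and to Kapitanski and Rodnianski \cite{KR}. Abe and Muramatsu \cite{AM} recently studied vector potentials that are symbols of order less than one.

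Two lines of work go outside this setting. Cordero, Nicola and Rodino \cite{CNR} allow bounded rough perturbations of quadratic Hamiltonians. Doi \cite{Doi} allows metrics without a limit at infinity, given a suitable function that is convex along geodesics. Neither applies directly to the simplest medium that is not asymptotically flat, a periodic metric. The difficulty is that a wave of frequency $1/h$ crosses about $1/h$ period cells in unit time, each of which deflects it, whereas Egorov's theorem in general covers only about $\log(1/h)$ cells.

Our main result is that for periodic metrics the answer depends on the dimension. In the plane, a single Diophantine invariant torus of the geodesic flow makes $E$ smooth for all $t\ne0$, however far the metric is from being flat (Theorem \ref{thm:torus}). For all nearly flat periodic metrics in the plane, the inclusion from left to right in \eqref{freelaw} holds for all times, up to an arbitrarily small relative error in the velocity (Theorem \ref{thm:plane}). For $d\ge3$ both conclusions are false on an open set of periodic metrics that accumulates at the Euclidean metric in the $C^\infty$ topology. For these metrics $E(t,\cdot,\cdot)$ is not locally square integrable at any time (Theorem \ref{thm:existence}). On the line every metric is flat, so stability holds precisely when $d\le2$.

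Our second result is that any power decay of the amplitude restores stability in all dimensions. Nakamura's theorem, and \eqref{freelaw} for lines avoiding the origin, hold when the long-range coefficients are multiplied by smooth periodic functions (Theorem \ref{thm:modulated}). For the Euclidean metric, \eqref{freelaw} then holds exactly, for all lines. This covers every smooth periodic vector potential, and potentials such as $\eabs x^{2-\mu}\cos x_1$ with $\mu>0$, whose gradient and Hessian are almost quadratically large.

The positive results rest on a principle that turns classical Lyapunov functions into microlocal estimates on the time scale $1/h$. Its proof combines the nested cutoffs used in \cite{CKS,Nakamura} with the Fefferman--Phong inequality, which allows the Lyapunov functions to be non-strict. We build these functions from Hamiltonian perturbation theory. Invariant tori as barriers for quantum states in two dimensions go back to Shnirelman, see Asch and Knauf \cite{AK}. For $d$ arbitrary we adapt Lochak's proof \cite{Lochak} of Nekhoroshev's theorem.

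The negative result is an instance of Arnold diffusion. Diffusing orbits are constructed for example in \cite{Cheng,KL,MS}, and from the method of Herman, Marco and Sauzin \cite{MS} we borrow the use of a pendulum near its separatrix as a timer. We need more than diffusion, namely an orbit that closes up in the universal cover and is linearly stable. We are not aware of earlier examples of such geodesics on nearly flat tori. Tori without contractible closed geodesics are the subject of \cite{Petrunin}. That a stable closed geodesic destroys the smoothness of $E$ was observed by Taira \cite{Taira}.

Section \ref{sec:prelim} fixes the calculus and Section \ref{sec:media} introduces the operators. Section \ref{sec:prep} contains three main lemmas, from which the propagation theorems are deduced in Section \ref{sec:main}. The metrics in dimension $d\ge3$ are constructed in Section \ref{sec:exist}. Appendix \ref{appendix} contains the averaging argument behind the third main lemma.

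\section{Preliminaries}\label{sec:prelim}

We write $\eabs x=(1+|x|^2)^{1/2}$, $\tor d=\rr d/\zz d$ and $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. Periodic means $\zz d$-periodic, and $\|\cdot\|$ is the $L^2$ norm. Symbols and sets may depend on a parameter $h\in(0,1]$. Estimates are uniform in $h$ and are required only for small $h$. We put
$$
\Op(a)=a^w(x,hD),\qquad m(x,\xi)=\eabs{(hx,\xi)},\qquad \delta=1/10 .
$$
The class $S_\delta(m^k)$ is defined by $|\partial^\alpha a|\lesssim h^{-\delta|\alpha|}m^k$ for all $\alpha$, and $S_0(m^k)$ likewise. Since $m$ is an order function uniformly in $h$, the calculus of \cite[Chapter 4]{Zworski} applies. We denote by $\cA$ the symbols in $S_\delta(1)$ on whose support $m$ is bounded uniformly in $h$. Their operators are uniformly bounded on $L^2$. A symbol is \emph{negligible} if it lies in $h^NS_\delta(m^{-N})$ for every $N$.

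Let $a\in\cA$. If $b\in S_\delta(1)$ equals one near $\supp a$, then $\Op(a)\Op(b)$ and $\Op(b)\Op(a)$ equal $\Op(a)$ up to negligible symbols. If $p\in S_0(m^2)$ then, again up to negligible symbols,
\begin{equation}\label{calculus}
\begin{aligned}
\Op(a)^2&=\Op(a^2)+h^{2-4\delta}\Op(r_1),\\
i[\Op(p),\Op(a)]&=h\Op(\{p,a\})+h^{3-3\delta}\Op(r_2),
\end{aligned}
\end{equation}
where $r_1,r_2\in\cA$ are supported in $\supp a$. The Fefferman--Phong inequality \cite[Theorem 18.6.8]{Hormander0} states that
\begin{equation}\label{FP}
0\le a\in S_\delta(1)\quad\Longrightarrow\quad\Op(a)\ge-Ch^{2-4\delta}.
\end{equation}

The elements of a bounded subset of $\cS'(\rr d)$ have the form $u=(1+|x|^2+|D|^2)^nf$ with $n$ fixed and $f$ bounded in $L^2$. The operator here belongs to $h^{-2n}\Op S_0(m^{2n})$. Hence on such a set $\|\Op(a)u\|=\cO(h^{-2n})$ for $a\in\cA$, and $\|\Op(a)u\|=\cO(h^\infty)$ for negligible $a$.

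\begin{defn}
Let $u$ stay in a bounded subset of $\cS'(\rr d)$. Then $u$ is \emph{small} on $\Omega\subseteq\rr{2d}$ if $\|\Op(a)u\|=\cO(h^\infty)$ for all $a\in\cA$ supported in $\Omega$.
\end{defn}

A point $z_0\in\rr{2d}\setminus\{0\}$ lies outside $\WF(u)$ if the short-time Fourier transform of $u$, with a Gaussian window, decays rapidly in a conic neighborhood of $z_0$. By \cite{SW} this holds if and only if $\|b^w(hx,hD)u\|=\cO(h^\infty)$ for some $b\in C_c^\infty(\rr{2d})$ with $b(z_0)=1$. In that case the same estimate holds for every $b\in C_c^\infty$ supported in a fixed neighborhood of $z_0$. For $K\subseteq\rr{2d}$ we set $K^h=\{(x,\xi):(hx,\xi)\in K\}$.

\begin{lem}\label{lem:small}
Let $u\in\cS'(\rr d)$.
\begin{enumerate}[\upshape(i)]
\item If $K$ is compact and disjoint from $\WF(u)\cup\{0\}$, then $u$ is small on $K^h$. If $u$ is small on $U^h$ for a neighborhood $U$ of $z_0\ne0$, then $z_0\notin\WF(u)$.
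\item If $u$ has compact support, then $u$ is small on $\{|x|\ge R\}$ for large $R$. In particular $\WF(u)\subseteq\{0\}\times\rr d$.
\item If $u$ is small on each compact subset of $\rr d\times(\rr d\setminus\{0\})$, then $u$ is smooth. This is the case if $\WF(u)$ does not meet $\{0\}\times\rr d$.
\end{enumerate}
\end{lem}

\begin{proof}
A partition of unity gives $b\in C_c^\infty$, equal to one near $K$, with $\|b^w(hx,hD)u\|=\cO(h^\infty)$. Since $b^w(hx,hD)=\Op(b(hx,\xi))$, (i) follows from the calculus. For (ii) write $u=\fy u$ with $\fy\in C_c^\infty(\rr d)$. The hypothesis of (iii) gives $\|\psi(hD)\fy u\|=\cO(h^\infty)$ for $\fy\in C_c^\infty(\rr d)$ and $\psi\in C_c^\infty(\rr d\setminus\{0\})$, so $\fy u$ lies in all Sobolev spaces. The last assertion follows from (i).
\end{proof}

\section{Two classes of oscillating media}\label{sec:media}

\subsection{Schr\"odinger operators}

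We consider $H=p^w(x,D)$ with real symbol
\begin{equation}\label{symbol}
p(x,\xi)=\tfrac12G(x)\xi\cdot\xi+b(x)\cdot\xi+V(x),
\end{equation}
where $G$ is symmetric and uniformly positive definite, and for all $\alpha$
$$
|\partial^\alpha G|\lesssim1,\qquad|\partial^\alpha b|\lesssim\eabs x,\qquad|\partial^\alpha V|\lesssim\eabs x^2 .
$$
Such an operator is essentially self-adjoint on $C_c^\infty$ \cite{IK}. We have $h^2H=\Op(p_h)$ with
$$
p_h=p_0+hb\cdot\xi+h^2V\in S_0(m^2),\qquad p_0=\tfrac12G\xi\cdot\xi .
$$
Integral curves of the Hamilton field of $p_0$ are called geodesics. A \emph{solution} is a function $u$, continuous in $t$ with values in $\cS'(\rr d)$, such that $i\partial_tu=Hu$. Then $\overline{u(-t)}$ is a solution of the equation with $b$ replaced by $-b$. Since conjugation reflects $\WF$ in the $\xi$ variable, it will suffice to treat positive times.

By local ellipticity a compactly supported distribution $u_0$ belongs to the dual of the domain of some power of $H$. Therefore $e^{-itH}u_0$ is a well defined solution. The fundamental solution is $E(t,\cdot,y)=e^{-itH}\delta_y$.

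\begin{lem}\label{lem:kernel}
Suppose that for each compactly supported distribution $u_0$, the solution $e^{-itH}u_0$ is small on compact subsets of $\rr d\times(\rr d\setminus\{0\})$, locally uniformly in $t>0$. Then $E$ is smooth on $(\ro\setminus\{0\})\times\rr{2d}$.
\end{lem}

\begin{proof}
By the proof of Lemma \ref{lem:small} (iii) and the equation, these solutions are smooth on $(0,\infty)\times\rr d$. By the closed graph theorem they depend continuously, in $C^\infty$, on data in $H^{-s}$ with support in a fixed ball. The map $y\mapsto\delta_y\in H^{-s}$ is $C^k$ for $s$ large, so $E$ is smooth for $t>0$. Finally $E(-t,x,y)=\overline{E(t,y,x)}$.
\end{proof}

\subsection{Periodic metrics}

The smooth periodic Riemannian metrics $g$ on $\rr d$ carry the $C^\infty$ topology. The operator attached to $g$ is $-\frac12\Delta_g$ conjugated by $(\det g)^{1/4}$. It has the form \eqref{symbol} with $G=g^{-1}$, $b=0$ and $V$ periodic. The conjugation affects neither local regularity nor $\WF$, see \cite{RW}. We write $(\cdot,\cdot)_g$ for the inner product of covectors.

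\begin{defn}
A \emph{Diophantine torus} of a periodic metric on $\rr2$ is a smooth closed $1$-form $\alpha$ on $\tor2$ with $(\alpha,\alpha)_g=1$, whose dual vector field is smoothly conjugate to a constant field $\omega$ satisfying $|n\cdot\omega|\ge c|n|^{-\tau}$ for some $c,\tau>0$ and all $n\in\zz2\setminus\{0\}$.
\end{defn}

The graph of $\alpha$ is an invariant Lagrangian torus of the geodesic flow. We need the following case of the KAM theorem \cite{Salamon,SZ}: given a Diophantine unit vector $\omega\in\rr2$ and $\kappa>0$, every periodic metric close enough to the Euclidean one has a Diophantine torus with $\sup|\alpha-\omega|\le\kappa$. There are also examples far from flat, such as all Liouville metrics $(f_1(x_1)+f_2(x_2))|\dd x|^2$.

\subsection{Modulated long-range coefficients}

\begin{defn}
The class $M^s$ consists of the functions $f(x)=\tilde f(x,x)$, where $\tilde f(y,X)$ is smooth, periodic in $y$, and satisfies $|\partial_y^\gamma\partial_X^\alpha\tilde f|\lesssim\eabs X^{s-|\alpha|}$ for all $\gamma,\alpha$. The operator $H$ is a \emph{modulated long-range operator} if, for some $0<\mu\le1$,
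$$
G-I\in M^{-\mu},\qquad b\in M^{1-\mu},\qquad V\in M^{2-\mu}.
$$
\end{defn}

When nothing depends on $y$ and $b=0$, these are the decay conditions of \cite{Nakamura}. The class contains $\frac12(D-A)\cdot G(D-A)+V$ whenever $A\in M^{1-\mu}$ and $G,V$ are as above.

\section{Preparation for the main results}\label{sec:prep}

The derivative along the classical motion is
$$
\cL=h\partial_t+\{p_h,\cdot\}.
$$
The first lemma says that if no classical trajectory can enter a region, then neither can a singularity.

\begin{mainlem}\label{ML1}
Let $u$ be a solution on a compact interval, and let $[t_0,t_1]$ be a subinterval, possibly depending on $h$. Let $F_1,\dots,F_n$ be real smooth functions on a relatively open subset of $[t_0,t_1]\times\rr{2d}$. Suppose that $\Omega=\{F_j\ge0\text{ for all }j\}$ is closed in $[t_0,t_1]\times\rr{2d}$ and that
\begin{enumerate}[\upshape(a)]
\item $m\lesssim1$ on $\Omega$;
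\item $|(h\partial_t)^k\partial_{x,\xi}^\alpha F_j|\lesssim h^{-\delta(k+|\alpha|)}$ on $\Omega$ when $k+|\alpha|\ge1$;
\item $\cL F_j\le0$ on $\Omega\cap\{F_j\le1\}$ for each $j$.
\end{enumerate}
If $u(t_0)$ is small on the slice $\Omega(t_0)$, then $u(t)$ is small on $\{F_j(t,\cdot)\ge1\text{ for all }j\}$, uniformly in $t\in[t_0,t_1]$.
\end{mainlem}

\begin{proof}
Call $\chi\in C^\infty(\ro)$ admissible if it is nondecreasing, vanishes near $(-\infty,0]$ and equals one near $[1,\infty)$. For such $\chi$ put $a_\chi=\prod_j\chi(F_j)$, extended by zero outside $\Omega$. Then $a_\chi(t)\in\cA$ uniformly in $t$. It suffices to prove that
\begin{equation}\label{induction}
\sup_t\|\Op(a_\chi(t))u(t)\|=\cO(h^s)\quad\text{for all admissible }\chi
\end{equation}
holds for every $s$. It holds for some $s$ since $u$ is bounded in $\cS'$.

Assume \eqref{induction} and fix $a=a_\chi$. Let $\tilde a=a_{\tilde\chi}$, where $\tilde\chi$ is admissible and equals one near $\supp\chi$. If $r\in\cA$ is supported in $\supp a$ then
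\begin{equation}\label{sandwich}
(\Op(r)u,u)=(\Op(r)\Op(\tilde a)u,\Op(\tilde a)u)+\cO(h^\infty)=\cO(h^{2s}).
\end{equation}
By \eqref{calculus} and \eqref{sandwich},
$$
\frac{\dd}{\dd t}(\Op(a^2)u,u)=h^{-1}(\Op(\cL a^2)u,u)+\cO(h^{1-3\delta+2s}).
$$
The symbol $-h^\delta\cL a^2$ belongs to $\cA$ by (a) and (b), and is nonnegative by (c). The first equality in \eqref{sandwich} together with \eqref{FP} therefore bounds the right hand side from above by $Ch^{1-5\delta+2s}$. At $t=t_0$ we have $(\Op(a^2)u,u)=\cO(h^\infty)$. Integrating, and using \eqref{calculus} once more, we obtain
$$
\|\Op(a)u\|^2\le(\Op(a^2)u,u)+Ch^{2-4\delta+2s}\lesssim h^{1/2+2s}.
$$
Thus \eqref{induction} holds with $s+1/4$ in place of $s$.
\end{proof}

In the applications below, (a), (b) and the closedness of $\Omega$ can be read off from the formulas, so we mainly verify (c).

Next we construct a coordinate transversal to a Diophantine torus that is conserved to high order. Let $X$ be the vector field dual to $\alpha$. The conjugacy to $\omega$ provides a nowhere vanishing closed $1$-form $\beta$ on $\tor2$ with $(\alpha,\beta)_g=\beta(X)=0$. It also shows, by Fourier series, that each $f\in C^\infty(\tor2)$ can be written as $f=c+Xw$ with $c$ constant and $w\in C^\infty(\tor2)$.

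\begin{mainlem}\label{ML2}
Let $\alpha$ be a Diophantine torus and let $\beta$ be as above. There is a real smooth function $\sigma(x,\xi)$ on $\xi\ne0$, periodic in $x$ and positively homogeneous of degree zero in $\xi$, with the following properties on $|\xi|=1$. It has the same sign as $(\beta,\xi)_g$, it satisfies $|(\beta,\xi)_g|\lesssim|\sigma|\lesssim|(\beta,\xi)_g|$, and
\begin{equation}\label{sigma}
|\{p_0,\sigma\}|\lesssim|\sigma|^{20}.
\end{equation}
\end{mainlem}

\begin{proof}
We seek closed forms $\alpha^{(s)}=\alpha+\sum_{j=1}^{19}s^j\alpha_j$ with $\alpha_1=\beta$ and
$$
p_0(x,\alpha^{(s)}(x))=\tfrac12+e_s(x),\qquad e_s=\cO(s^{20})\text{ in }C^\infty(\tor2).
$$
For $j\ge2$ this requires $2\alpha_j(X)=-\sum_{0<i<j}(\alpha_i,\alpha_{j-i})_g$. It is solved by $\alpha_j=c_j\alpha+\dd w_j$, since then $\alpha_j(X)=c_j+Xw_j$.

As $\alpha$ and $\beta$ are pointwise independent, the formula $\sigma_0(x,r\alpha^{(s)}(x))=s$, $r>0$, defines a smooth function in a conic neighborhood of the graph of $\alpha$. The graph of $\alpha^{(s)}$ is Lagrangian, and $p_0-e_s$ is constant on it, so the Hamilton field of $p_0-e_s$ is tangent to it. Hence $\{p_0,\sigma_0\}=\{e_s,\sigma_0\}=\cO(s^{20})$ there. Moreover $(\beta,\alpha^{(s)})_g=s(\beta,\beta)_g+\cO(s^2)$.

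Now glue $\sigma_0$ near the graph of $\alpha$, the function $-\sigma_0(x,-\xi)$ near the graph of $-\alpha$, and $(\beta,\xi)_g/|\xi|$ elsewhere, by a periodic homogeneous partition of unity. Away from the two graphs $|\sigma|$ is bounded from below, and \eqref{sigma} is trivial.
\end{proof}

Since $20\delta=2$, we obtain for $\xi$ in a compact subset of $\rr2\setminus\{0\}$
\begin{equation}\label{sigmah}
\{p_h,\sigma\}=\cO(h^2)\quad\text{when }|\sigma|\le5h^\delta .
\end{equation}

For a modulated long-range operator the force $\partial_xp_h$ is of size $\eabs x^{-\mu}$, which is not integrable along a line. The third lemma replaces $\xi$ by a corrected momentum whose rate of change is integrable. It is proved in Appendix \ref{appendix}.

\begin{mainlem}\label{ML3}
Let $H$ be a modulated long-range operator. There is $\nu\in(0,\mu)$ with the following property. Given $K,\kappa>0$, there are $\rho>0$ and smooth $\rr d$-valued functions $\Xi=\Xi_h(x,\xi)$, $0\le h\le1$, such that for $|hx|<K$ and $|\xi|<K$
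\begin{align*}
|\Xi-\xi|&\le\kappa\eabs x^{-\nu},\\
|\{p_h,\Xi\}|&\le\kappa\eabs x^{-1-\nu}+\mathbf 1_{\{|x|\le\rho\}}|\partial_xp_h|,\\
|\partial^\alpha\Xi|&\lesssim\eabs x^{\delta|\alpha|}\quad\text{for all }\alpha .
\end{align*}
\end{mainlem}

\section{Proof of the propagation theorems}\label{sec:main}

\subsection{Periodic metrics in the plane}

\begin{thm}\label{thm:torus}
If a periodic metric on $\rr2$ has a Diophantine torus, then $E$ is smooth on $(\ro\setminus\{0\})\times\rr4$.
\end{thm}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:kernel}. Let $u=e^{-itH}u_0$ with $u_0$ compactly supported, let $0<\tau<T$, and let $K\subseteq\rr2\times(\rr2\setminus\{0\})$ be compact. We apply Main Lemma \ref{ML1} on $[0,T]$.

Choose a smooth $f$ with $f\ge1$ near $p_0(K)$ and $f<0$ outside a compact subset of $(0,\infty)$. Set
$$
F_1=f(p_h),\qquad F_2=3+C_1(T-t)-\eabs{hx},
$$
where $C_1$ bounds $|\partial_\xi p_h|$ on $\{F_1\ge0\}$. Then $\cL F_1=0$ and $\cL F_2\le0$ on that set, and $F_1,F_2\ge1$ on $K$. Write $\alpha=\dd\phi$ and $\beta=\dd\psi$ on $\rr2$. The functions $\phi,\psi$ have bounded derivatives, and $\{p_h,\phi\}=(\alpha,\xi)_g$, $\{p_h,\psi\}=(\beta,\xi)_g$.

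We first treat directions transversal to the torus. Fix a sign and put
$$
F_3=\pm h^{-\delta}\sigma-1-t/T.
$$
Where $0\le F_3\le1$ we have $\cL F_3=\cO(h^{2-\delta})-h/T\le0$ by \eqref{sigmah}. Where $F_1,F_3\ge0$ we have $\pm\{p_h,\psi\}\ge ch^\delta$ for some $c>0$. Hence
$$
F_4=\frac4\tau\Big(t-\frac\tau2\mp c^{-1}h^{1-\delta}\psi(x)\Big)
$$
satisfies $\cL F_4\le0$ on $\Omega$. On $\Omega(0)$ we have $|x|\gtrsim h^{\delta-1}$, so $u_0$ is small there. On $K$ we have $F_4\ge1$ for $t\ge\tau$. Thus $u(t)$ is small on $K\cap\{\pm\sigma\ge3h^\delta\}$, uniformly in $t\in[\tau,T]$.

For the remaining directions we work in the open set $\pm(\alpha,\xi)_g>0$ and take instead
$$
F_3=18-h^{-2\delta}\sigma^2-t/T.
$$
Where $F_1,F_3\ge0$ we have $|\sigma|\le5h^\delta$, so again $\cL F_3\le0$. On this set $\xi$ is almost parallel to $\pm\alpha$, so $\pm\{p_h,\phi\}\ge c\ge ch^\delta$ for some $c>0$. We may therefore use $F_4$ with $\phi$ in place of $\psi$. It follows that $u(t)$ is small on $K\cap\{|\sigma|\le4h^\delta\}$, uniformly in $t\in[\tau,T]$.

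A partition of unity in the variable $h^{-\delta}\sigma$ splits any symbol in $\cA$ supported in $K$ into symbols in $\cA$ supported in these sets.
\end{proof}

\begin{thm}\label{thm:plane}
Let $d=2$ and $\ep>0$. The Euclidean metric has a neighborhood among periodic metrics in which $E$ is smooth for $t\ne0$ and the following holds. For each solution $u$, each $t\in\ro$ and each $(x,\xi)\in\WF(u(t))$, there is $(y,\eta)\in\WF(u(0))$ such that
\begin{equation}\label{approxlaw}
|\xi-\eta|\le\ep|\xi|,\qquad|x-y-t\xi|\le\ep|t||\xi|.
\end{equation}
\end{thm}

\begin{proof}
Let $\kappa>0$ be small. Choose finitely many Diophantine unit vectors such that each arc of length $\kappa$ of the unit circle contains one of them. We take the neighborhood so small that $|G-I|\le\kappa$ and each of these vectors is within $\kappa$ of a Diophantine torus. Then $E$ is smooth for $t\neq0$ by Theorem \ref{thm:torus}.

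Let $T>0$ and $(x_1,\xi_1)\in\WF(u(T))$, and assume first that $|\xi_1|=1$. Two of the tori, $\alpha_+$ and $\alpha_-$, lie on opposite sides of $\xi_1$ and make angles between $\kappa$ and $6\kappa$ with it at every $x$. Let $\sigma_\pm$ be the corresponding functions from Main Lemma \ref{ML2}, with signs chosen so that $\sigma_\pm(x,\xi_1)>0$. Then $\{\sigma_+\ge0,\ \sigma_-\ge0\}$ is the narrow sector between $\alpha_-(x)$ and $\alpha_+(x)$. Put
$$
F_\pm=h^{-\delta}\sigma_\pm-1-t/T,\qquad F_1=f(p_h),
$$
where $f(s)\ge1$ for $|s-\frac12|\le\kappa$ and $f(s)<0$ for $|s-\frac12|>2\kappa$. As in the previous proof these functions satisfy (c). Where all three are nonnegative,
$$
|\xi-\xi_1|\le C_0\kappa,\qquad|\partial_\xi p_h-\xi_1|\le C_0\kappa,
$$
with an absolute constant $C_0$. Hence for any $\rho>0$ the function
$$
F_2=3+\rho^{-1}\Big(C_0\kappa(T-t)-\big(\rho^2+|hx-x_1+(T-t)\xi_1|^2\big)^{1/2}\Big)
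$$
has $\cL F_2\le0$ there. At $t=T$ all four functions are at least one on $U^h$, for a neighborhood $U$ of $(x_1,\xi_1)$. At $t=0$ we have $\Omega(0)\subseteq K_\rho^h$, where
$$
K_\rho=\{(y,\eta):\ |\eta-\xi_1|\le C_0\kappa,\ |y-x_1+T\xi_1|\le C_0\kappa T+3\rho\}.
$$
By Main Lemma \ref{ML1} and Lemma \ref{lem:small} (i), $K_\rho$ meets $\WF(u(0))$. Letting $\rho\to0$ gives \eqref{approxlaw}, provided $C_0\kappa\le\min(\ep,1/2)$. By conicity this settles the case $\xi_1\ne0$.

If $\xi_1=0$ we omit $F_\pm$, take $F_1=2-\rho^{-2}p_h$, and replace $\kappa$ by $\rho$ in $F_2$ and $K_\rho$. The same argument gives $(x_1,0)\in\WF(u(0))$.
\end{proof}

Omitting $F_\pm$, the proof also gives \eqref{approxlaw} for $d=1$.

\subsection{Modulated long-range operators}

Let $(x(s),\xi(s))$ be a geodesic with $\xi\ne0$. It is \emph{backward nontrapped} if $|x(s)|\to\infty$ as $s\to-\infty$. In that case the limit
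$$
\xi_-=\lim_{s\to-\infty}\xi(s)\ne0
$$
exists. Indeed $|\xi(s)|$ is bounded from above and below, and Main Lemma \ref{ML3} with $h=0$ shows that $x\cdot\Xi$ has derivative at least $c>0$ along the geodesic when $|x|$ is large. Hence $|x(s)|\gtrsim|s|$ as $s\to-\infty$. So $\{p_0,\Xi\}$ is integrable along the geodesic, and $\Xi$ and $\xi$ converge. It follows also that $x(s)/s\to\xi_-$.

\begin{thm}\label{thm:modulated}
Let $H$ be a modulated long-range operator on $\rr d$, $d\ge1$, let $u$ be a solution on $\ro$, and let $T>0$.
\begin{enumerate}[\upshape(i)]
\item Let $(y,\eta)\ne0$. If $y+s\eta\ne0$ for $0\le s\le T$, or if $G=I$, then
$$
(y,\eta)\in\WF(u(0))\quad\Longleftrightarrow\quad(y+T\eta,\eta)\in\WF(u(T)).
$$
\item If the geodesic through $(x_0,\xi_0)$ is backward nontrapped and $(-T\xi_-,\xi_-)\notin\WF(u(0))$, then $(x_0,\xi_0)$ is not in the classical wave front set of $u(T)$.
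\item If all geodesics are backward nontrapped, in particular if $G=I$, then $E$ is smooth on $(\ro\setminus\{0\})\times\rr{2d}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $z_0=(y,\eta)$ be a nonzero point outside $\WF(u(0))$. Choose $\ep>0$ so that the closed ball of radius $3\ep$ about $z_0$ misses $\WF(u(0))\cup\{0\}$, and so that $10\ep<|\eta|$ if $\eta\ne0$. Take $\Xi$ from Main Lemma \ref{ML3}, with $K$ large and $(T+2)\kappa\le\ep/2$. For $0\le t\le T+1$ put
$$
Z=(hx-t\Xi,\Xi).
$$
On the set $|Z-z_0|\le2\ep$ we have
\begin{equation}\label{tube}
|\xi-\eta|\le3\ep,\qquad|hx-y-t\eta|\le2\ep(1+t).
\end{equation}
We have $\cL Z=(h(\partial_\xi p_h-\Xi)-t\{p_h,\Xi\},\{p_h,\Xi\})$. In the region \eqref{tube}, $h\eabs x\lesssim1$ and $|\partial_\xi p_h-\xi|\lesssim\eabs x^{-\mu}$, and therefore $h|\partial_\xi p_h-\xi|\lesssim h^{\mu-\nu}\eabs x^{-1-\nu}$. For small $h$ it follows that
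\begin{equation}\label{LZ}
|\cL Z|\le C\kappa\eabs x^{-1-\nu}\quad\text{when }|x|>\rho,
\end{equation}
with $C$ independent of $\kappa$. If $G=I$ then $\partial_xp_h=\cO(h)$ for $|x|\le\rho$, and \eqref{LZ} holds for all $x$.

We use functions of the form
$$
F=4-\ep^{-2}|Z-z_0|^2-\Phi,\qquad0\le\Phi\le1 .
$$
Then $F\ge0$ implies $|Z-z_0|\le2\ep$, so $u(0)$ is small on $\{F(0,\cdot)\ge0\}$. Moreover
\begin{equation}\label{target}
F\ge1\quad\text{when}\quad|(hx-t\xi,\xi)-z_0|\le\ep/2 .
\end{equation}

(i) By time reversal it suffices to show $(y+T\eta,\eta)\notin\WF(u(T))$. In view of \eqref{target} and Main Lemma \ref{ML1}, we need only find $\Phi$ with $\cL F\le0$ on $\{F\ge0\}$ for $0\le t\le T$.

Suppose that the segment avoids the origin. For small $\ep$, \eqref{tube} gives $|x|\gtrsim1/h$, so $\cL Z=\cO(h^{1+\nu})$. Then $\Phi=t/T$ will do.

Otherwise $G=I$ and $\eta\ne0$. Let $e=\eta/|\eta|$ and
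\begin{equation}\label{Phi}
\Phi=c_\nu\int_{-\infty}^{x\cdot e}\eabs s^{-1-\nu}\,\dd s,
\end{equation}
where $c_\nu$ makes the full integral equal to one. In the region \eqref{tube} we have $\partial_\xi p_h=\xi+\cO(h^\mu)$, so $e\cdot\partial_\xi p_h\ge|\eta|/2$. By \eqref{LZ},
\begin{equation}\label{LF}
\cL F\le\big(4C\kappa/\ep-c_\nu|\eta|/2\big)\eabs x^{-1-\nu},
\end{equation}
which is negative if $\kappa$ is small enough.

(ii) Take $\eta=\xi_-$ and $y=-T\eta$. After increasing $\rho$, we have $e\cdot\partial_\xi p_h\ge|\eta|/2$ in the part of \eqref{tube} where $|x|>\rho$. We apply Main Lemma \ref{ML1} on $[0,T+1]$ to $F$, with $\Phi$ as in \eqref{Phi}, and to $F_2=-x\cdot e-\rho-1$. On $\Omega$ we have $|x|>\rho$, so \eqref{LF} holds and $\cL F_2\le0$.

Let $\Theta^s$ be the geodesic flow and $w=\Theta^{-s_0}(x_0,\xi_0)$. If $s_0$ is large, then $F_2>1$ near $w$, and the momentum of $w$ is as close to $\eta$ as we wish. By \eqref{target} there are $\tau,r>0$ such that $u(t)$ is small on the ball of radius $2r$ about $w$, uniformly for $|t-T|\le2\tau$.

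Now let $|t_1-T|\le\tau$ and $t_0=t_1-hs_0$. We apply Main Lemma \ref{ML1} on $[t_0,t_1]$ to the single function
$$
3-r^{-2}\big|\Theta^{-(t-t_0)/h}(x,\xi)-w\big|^2-\frac{t-t_0}{hs_0}.
$$
Its derivative under $\cL$ is $\cO(h)-1/s_0<0$. Hence $u(t_1)$ is small on a fixed neighborhood of $(x_0,\xi_0)$. The estimate is uniform in $t_1$, because $t_1$ may depend on $h$. This implies (ii), by the semiclassical description of the classical wave front set \cite[Chapter 8]{Zworski}.

(iii) If $u(0)$ has compact support, then by Lemma \ref{lem:small} (ii) the hypothesis of (ii) holds for all $T>0$ and all $(x_0,\xi_0)$ with $\xi_0\ne0$. The uniform statement just proved and compactness allow us to apply Lemma \ref{lem:kernel}.
\end{proof}

\begin{rem}
The harmonic oscillator shows that the theorem is false for $\mu=0$. Periodicity is essential to Main Lemma \ref{ML3}. For $d=2$ and $\mu<1$, a potential equal to $|x|^{2-\mu}\cos|x|$ for large $x$ has all derivatives $\cO(\eabs x^{2-\mu})$, but it has circular orbits of arbitrarily large radius $R$ and speed $R$.
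\end{rem}

\section{Existence of nearly flat metrics with a singular fundamental solution}\label{sec:exist}

In this section $g$ is a periodic metric on $\rr d$. A closed geodesic in $\rr d$ is the same as a lift of a contractible closed geodesic in $\tor d$. We call it \emph{stable} if it is prime and its linearized Poincar\'e map has eigenvalues $e^{\pm i\theta_1},\dots,e^{\pm i\theta_{d-1}}$, with $\theta\in\rr{d-1}$ and
$$
n\cdot\theta\notin2\pi\mathbb Z\quad\text{for all }n\in\zz{d-1}\text{ with }0<|n_1|+\dots+|n_{d-1}|\le22 .
$$
The eigenvalues are then simple and different from one. Hence the periodic metrics with a stable closed geodesic form an open set.

\begin{prop}\label{prop:geodesic}
If $d\ge3$, every neighborhood of the Euclidean metric contains a periodic metric with a stable closed geodesic in $\rr d$.
\end{prop}

\begin{proof}
The geodesic will oscillate vertically and travel far horizontally during each oscillation. Once in each oscillation it passes through a small device that turns it by the angle $2\pi/q$.

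\smallskip\noindent\emph{Step 1: the pendulum.}
Write $x=(X,z)$ with $X=(X_1,X')\in\mathbb C\times\rr{d-3}$, and denote covectors by $(P,\zeta)$. For $0<\ep<1$ let
$$
g_0=\dd z^2+w(z)^{-1}|\dd X|^2,\qquad w(z)=1+\ep\sin^2\pi z .
$$
Its Hamiltonian is $\frac12(\zeta^2+w|P|^2)$, so $P$ is conserved. Consider a geodesic that leaves $z=0$ with $|P|=1$ and $|\zeta|=k\sqrt\ep$, where $3/4\le k<1$. It satisfies $\zeta^2=\ep(k^2-\sin^2\pi z)$ and stays in $|z|<1/2$. It returns to $z=0$ after the horizontal displacement $L(k)P$, where
$$
L(k)=\frac2{\pi\sqrt\ep}\int_0^{\pi/2}\frac{1+\ep k^2\sin^2s}{\sqrt{1-k^2\sin^2s}}\,\dd s .
$$
We have $L'>0$ and $L(k)\to\infty$ as $k\to1$. Put $\rho=\sqrt\ep/400$. In the layer $0\le z\le\rho$ we have $|\zeta|>\sqrt\ep/2$ and $|\dot X|\le2$. So $X$ moves by less than $1/100$ during one crossing of the layer, for every such $k$.

\smallskip\noindent\emph{Step 2: the turning device.}
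Let $\chi$ be smooth with $\chi(z)=0$ for $z\le\rho/3$ and $\chi(z)=1$ for $z\ge2\rho/3$. Let $\fy\in C_c^\infty(\mathbb C)$ be real, supported in $|X_1|<1/4$ and equal to one for $|X_1|\le1/8$. For $q\ge4$ a power of two, define
$$
g_q=\dd z^2+w(z)^{-1}\Big(\big|\dd X_1-\tfrac{2\pi i}q\fy(X_1)\chi'(z)X_1\,\dd z\big|^2+|\dd X'|^2\Big)
$$
on the unit cube centered at the origin, and extend it periodically. Then $g_q\to g_0$ in $C^\infty$ as $q\to\infty$.

Let $\lambda=e^{2\pi i/q}$ act on $\rr{d-1}$ by rotating the first factor. Where $\fy=1$, the substitution $X_1=e^{2\pi i\chi(z)/q}\tilde X_1$ turns $g_q$ into $g_0$. Consider a geodesic that crosses the layer upward with $X_1$ within $1/8$ of a point $v\in\mathbb Z[i]$. Above the layer it coincides with its $g_0$-continuation, rotated by $\lambda$ about the axis $X_1=v$. A geodesic that crosses the layer with $X_1$ at distance more than $1/4$ from $\mathbb Z[i]$ is not affected.

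\smallskip\noindent\emph{Step 3: closing the orbit.}
The numbers $\lambda,\lambda^2,\dots,\lambda^{q/2}$ are linearly independent over $\mathbb Q$, and $i=\lambda^{q/4}$. Hence, for all but countably many real $\vartheta$, the real and imaginary parts of $\lambda^ne^{i\vartheta}$, $1\le n\le q/4$, are rationally independent. By Kronecker's theorem there are $\ell_0\in\mathbb C$ of arbitrarily large modulus and $c_n\in\frac{1+i}2+\mathbb Z[i]$ such that
\begin{equation}\label{kronecker}
|\lambda^n\ell_0-c_n|<\frac1{400q}
\end{equation}
for $1\le n\le q/4$. Setting $c_{n+q/4}=ic_n$ extends this to $1\le n\le q$, and gives $\sum_1^qc_n=0$. Define
$$
\ell=\frac1q\sum_{n=1}^q\lambda^{-n}c_n,\qquad v_n=2(c_1+\dots+c_n)\in\mathbb Z[i],\qquad v_0=v_q=0 .
$$
By \eqref{kronecker} we have $|\ell-\ell_0|<1/(400q)$, and so $|\lambda^n\ell-c_n|<1/(200q)$. We regard these complex numbers as vectors in $\rr{d-1}$. Taking $\ell_0$ large, we find $k_0\in(3/4,1)$ with $L(k_0)=|\ell|$. Put $P_0=\ell/|\ell|$ and $e_0=\frac12(1+\ep k_0^2)$.

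On the energy level $e_0$, the section $\{z=0,\ \zeta>0\}$ has canonical coordinates $(X,P)$. For $P$ near $P_0$, the horizontal displacement of a $g_0$-geodesic between consecutive zeros of $z$ is, by homogeneity,
$$
Q(P)=L(k(P))\frac P{|P|},\qquad\ep k(P)^2=\frac{2e_0}{|P|^2}-1 .
$$
Thus $Q(P_0)=\ell$, and $Q'(P_0)$ is symmetric and invertible since $L'>0$.

Start a $g_q$-geodesic on the section at a point $(Y,P)$ close to $(0,P_0)$. We claim that for $n\le q$ its $n$th return to the section is $(v_n+Y_n,\lambda^nP)$, where $Y_0=Y$ and
\begin{equation}\label{recursion}
Y_n=\lambda Y_{n-1}+2(\lambda^nQ(P)-c_n).
\end{equation}
The solution of \eqref{recursion} satisfies $|Y_n|<1/100$ for $n\le q$ when $(Y,P)=(0,P_0)$, and hence also nearby. Assume the claim for $n-1$. The next upward crossing of the layer takes place within $1/50$ of $v_{n-1}$, so the geodesic is rotated by $\lambda$. It comes down to $z=0$ at
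$$
v_{n-1}+c_n+\lambda Y_{n-1}+(\lambda^nQ(P)-c_n).
$$
During this downward crossing $X_1$ is within $1/20$ of $\frac{1+i}2+\mathbb Z[i]$, so the device is missed. The swing through $z<0$ adds $\lambda^nQ(P)$ to the position, and the claim follows for $n$.

By \eqref{recursion} and the definition of $\ell$, the $q$th return map is
\begin{equation}\label{return}
(Y,P)\longmapsto\big(Y+2q(Q(P)-\ell),\,P\big).
\end{equation}
So $(0,P_0)$ lies on a closed geodesic $\gamma$ in $\rr d$. It is prime since the momenta $\lambda^nP_0$, $1\le n\le q$, are distinct. Its linearized Poincar\'e map is the shear with the symmetric invertible matrix $\Sigma=2qQ'(P_0)$.

\smallskip\noindent\emph{Step 4: making it stable.}
The projection of $\gamma$ to $\tor d$ is also prime, because $\zz d$ is torsion free. It therefore has finitely many self-intersections. Choose a short arc $\gamma(s)$ that avoids them and lies just before the final return to the section, where $z<0$ and $\zeta>0$. Near this arc we use the coordinates $(Y,s)\mapsto\gamma(s)+(Y,0)$.

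For a symmetric matrix $B$ let
$$
f=\tfrac12\chi_1(s)\chi_2(Y)\,BY\cdot Y,
$$
where the cutoffs satisfy $e_0\int\chi_1\,\dd s=1$ and $\chi_2=1$ near $0$. We take their supports so small that the periodic extension of $f$ vanishes near the rest of $\gamma$. For the metric $g_q/(1+\tau f)$, with $\tau>0$ small, $\gamma$ is still a geodesic.

For $\tau=0$ the geodesic starting from $(Y,P_0)$ passes the arc as $\gamma(s)+(Y,0)$, since $\lambda^q=1$. Along it the perturbation gives $\dot P=-\tau e_0\chi_1(s)BY$, to first order in $\tau$ and $Y$. The linearized Poincar\'e map thus becomes
$$
\begin{pmatrix}I+\cO(\tau)&\Sigma+\cO(\tau)\\-\tau B+\cO(\tau^2)&I+\cO(\tau)\end{pmatrix},
\quad\text{which is conjugate to}\quad
I+\sqrt\tau\begin{pmatrix}0&\Sigma\\-B&0\end{pmatrix}+\cO(\tau).
$$
Choose $B$ diagonal in an orthonormal eigenbasis of $\Sigma$, so that $\Sigma B$ has eigenvalues $\nu_j^2$ with $\nu_1,\dots,\nu_{d-1}>0$ rationally independent. For small $\tau$ the eigenvalues of the Poincar\'e map are simple and equal to $1\pm i\sqrt\tau\nu_j+\cO(\tau)$. The spectrum of a real symplectic matrix is invariant under inversion in the unit circle. Here the inversion moves each eigenvalue by $\cO(\tau)$, while their distances are of order $\sqrt\tau$, so it fixes them. They are therefore of the form $e^{\pm i\theta_j}$ with $\theta_j=\sqrt\tau\nu_j+\cO(\tau)$, and $\gamma$ is stable for small $\tau$.

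Choosing first $\ep$ small, then $q$ large, and finally $\tau$ small, we obtain a metric in any given neighborhood of the Euclidean one.
\end{proof}

The next statement is a variant of Taira's observation \cite{Taira}. We include a proof, which needs only finitely many nonresonance conditions.

\begin{prop}\label{prop:noncompact}
If $g$ has a stable closed geodesic $\gamma$, then there is $\fy\in C_c^\infty(\rr d)$ such that $\fy e^{-itH}\fy$ is not compact on $L^2$ for any $t\in\ro$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the Poincar\'e map of $\gamma$ on the energy level $p_0=e_0$. By the Birkhoff normal form \cite[Appendix 7]{Arnold}, there is a smooth function $J_0$ on the section, with a nondegenerate minimum equal to zero at the fixed point, such that $J_0\circ\mathcal P-J_0$ vanishes there to order at least $22$. One may take the sum of the action variables.

At the point reached after time $s$ from a point $w$ of the section, before the next return, define
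$$
J=(1-\chi(s))J_0(w)+\chi(s)J_0(\mathcal Pw).
$$
Here $\chi$ increases from $0$ to $1$ inside the period interval. Extend $J$ to be homogeneous of degree zero in $\xi$. Near the cone generated by $\gamma$, the function $J$ is smooth and comparable to the squared distance to the cone, and $\{p_0,J\}$ vanishes on the cone to order at least $22$.

Let $a=\chi_1(h^{-2\delta}J)\chi_2(p_h)$, where $\chi_1\in C_c^\infty(\ro)$ equals one near $0$ and $\chi_2\in C_c^\infty(0,\infty)$ equals one near $e_0$. Then $a\in\cA$ and $\{p_h,a\}\in h^{2-2\delta}\cA$. By \eqref{calculus} the commutator $[H,\Op(a)]$ has norm $\cO(h^{1-3\delta})$. So does $[e^{-itH},\Op(a)]$ for fixed $t$.

Let $(x_0,\xi_0)\in\gamma$, let $\fy=1$ near the projection of $\gamma$ to $\rr d$, and set
$$
u_h(x)=(\pi h)^{-d/4}e^{i(x-x_0)\cdot\xi_0/h-|x-x_0|^2/(2h)} .
$$
These are unit vectors tending weakly to zero. Since $a=1$ within distance $ch^\delta$ of $(x_0,\xi_0)$ and $\delta<1/2$, we have $\Op(a)u_h=u_h+o(1)$. Also $\fy u_h=u_h+o(1)$ and $\Op(a)\fy=\Op(a)+\cO(h^\infty)$. Therefore $\|\Op(a)\fy e^{-itH}\fy u_h\|\to1$, which is impossible if $\fy e^{-itH}\fy$ is compact.
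\end{proof}

\begin{thm}\label{thm:existence}
Let $d\ge3$. There is an open set of periodic metrics on $\rr d$, with the Euclidean metric in its closure, on which the following holds for every $t\in\ro$.
\begin{enumerate}[\upshape(i)]
\item The kernel $E(t,\cdot,\cdot)$ does not belong to $L^2_{\rm loc}(\rr{2d})$.
\item There is a compactly supported $u_0\in L^2(\rr d)$ such that $\WF(e^{-itH}u_0)$ meets $\{0\}\times\rr d$.
\end{enumerate}
In particular the conclusion \eqref{approxlaw} of Theorem \ref{thm:plane} fails for every $\ep<1$ and every $t\neq0$. The open set contains real analytic metrics arbitrarily close to the Euclidean one.
\end{thm}

\begin{proof}
We take the metrics with a stable closed geodesic and apply Propositions \ref{prop:geodesic} and \ref{prop:noncompact}. A square integrable kernel defines a compact operator, which gives (i).

If $e^{-itH}\fy f$ were smooth for all $f\in L^2$, then $\fy e^{-itH}\fy$ would be bounded from $L^2$ to $H^1$ by the closed graph theorem, and hence compact on $L^2$. So (ii) follows from Lemma \ref{lem:small} (iii).

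For the datum in (ii) we have $\WF(u_0)\subseteq\{0\}\times\rr d$. Then \eqref{approxlaw}, applied at a point $(0,\xi)\in\WF(e^{-itH}u_0)$, would give $|t\xi|\le\ep|t\xi|$. Finally, real analytic metrics are dense.
\end{proof}

\appendix

\section{Averaging along periodic directions}\label{appendix}

We prove Main Lemma \ref{ML3}. Following Lochak \cite{Lochak}, we approximate the momentum by a rational vector $\omega$ and average along the closed lines of direction $\omega$. This makes $|\xi-\omega|^2$ almost conserved. The resulting local integrals are then assembled into one function.

Multiply $b$ and $V$ by a cutoff function of $hx$ that equals one for $|hx|\le K$. Then $p_h=\frac12|\xi|^2+w(x,x,\xi)$, where $w(y,X,\xi)$ is periodic in $y$ and
\begin{equation}\label{west}
|\partial_y^\gamma\partial_X^\alpha\partial_\xi^\beta w|\lesssim\eabs X^{-\mu-|\alpha|}
\end{equation}
for bounded $\xi$, uniformly in $0\le h\le1$. Put
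$$
\theta=\frac{\min(\delta,\mu/4)}{(d+1)^2}.
$$
For large $R$ let $\mathcal I_R$ be the set of pairs $j=(T,\omega)$ with $T$ an integer, $1\le T\le R^{d\theta}$, $T\omega\in\zz d$ and $|\omega|\le K+1$. It has $\cO(R^{d(d+1)\theta})$ elements. To such a pair we attach the radius
$$
r=\sqrt d\,R^{-\theta}/T\ge R^{-(d+1)\theta}.
$$
By Dirichlet's theorem on simultaneous approximation, the balls $|\xi-\omega|\le r$ cover $|\xi|\le K$.

\subsection{Local integrals}

\begin{lem}\label{lem:local}
For each $j=(T,\omega)\in\mathcal I_R$ there is a smooth function $0\le\chi_j\le1$ on $\{R/4<|x|<4R\}\times\rr d$, equal to one for $|\xi-\omega|\le r$ and to zero for $|\xi-\omega|\ge3r$, such that uniformly in $j$, $R$ and $h$
$$
|\{p_h,\chi_j\}|\lesssim R^{-1-\mu/2},\qquad|\partial^\alpha\chi_j|\lesssim r^{-|\alpha|}.
$$
\end{lem}

\begin{proof}
We treat $X$ as a parameter and substitute $\xi=\omega+r\eta$. In this proof $\cO$-estimates for functions of $(y,X,\eta)$ include all derivatives with respect to $(y,X/R,\eta)$. Let $f$ be $r^{-2}w$ multiplied by a cutoff in $\eta$ that equals one for $|\eta|\le4$ and zero for $|\eta|\ge5$. By \eqref{west} we have $f=\cO(\epsilon)$ with $\epsilon=R^{-\mu/2}$. For $|\eta|\le4$ the Hamilton field of $\frac12|\xi|^2+w$ in the variables $(y,\xi)$ is the Hamilton field, in the variables $(y,\eta)$, of
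$$
k=\omega\cdot\eta+r\big(\tfrac12|\eta|^2+f\big).
$$

We construct symplectic maps $\Psi_n=\mathrm{id}+\cO(\epsilon)$ of $\tor d\times\rr d$ such that
\begin{equation}\label{normalform}
\begin{gathered}
k\circ\Psi_n=\omega\cdot\eta+r(e_n+f_n),\\
\omega\cdot\partial_ye_n=0,\qquad e_n=\tfrac12|\eta|^2+\cO(\epsilon),\qquad f_n=\cO(\epsilon R^{-n\theta}),
\end{gathered}
\end{equation}
where all corrections vanish for $|\eta|\ge5$. We start with $\Psi_0=\mathrm{id}$, $e_0=\frac12|\eta|^2$ and $f_0=f$. Given \eqref{normalform}, let $\bar f_n$ be the mean of $f_n(y+s\omega)$ over $0\le s\le T$, and set $f_n^*=f_n-\bar f_n$. The function
$$
S=\frac rT\int_0^Ts\,f_n^*(y+s\omega)\,\dd s
$$
satisfies $\omega\cdot\partial_yS=rf_n^*$. Since $rT=\sqrt d\,R^{-\theta}$, we have $S=\cO(\epsilon R^{-(n+1)\theta})$. Let $\Theta^s$ be the Hamilton flow of $S$. Then
$$
(\omega\cdot\eta)\circ\Theta^1=\omega\cdot\eta-r\int_0^1f_n^*\circ\Theta^s\,\dd s .
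$$
Thus \eqref{normalform} holds for $n+1$ with $\Psi_{n+1}=\Psi_n\circ\Theta^1$, $e_{n+1}=e_n+\bar f_n$ and
$$
f_{n+1}=(e_n+f_n)\circ\Theta^1-(e_n+f_n)-\int_0^1(f_n^*\circ\Theta^s-f_n^*)\,\dd s=\cO(\epsilon R^{-(n+1)\theta}).
$$

Fix $n\ge2/\theta$ and let $J=e_n\circ\Psi_n^{-1}=\frac12|\eta|^2+\cO(\epsilon)$. In the variables $(y,\eta)$ we have $\{k,J\}\circ\Psi_n=r\{f_n,e_n\}=\cO(R^{-2})$. Let $0\le\chi\le1$ be smooth, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. Define $\chi_j=\chi(J)$, evaluated at $y=X=x$. For large $R$ it has the stated support and derivative bounds. Finally
$$
\{p_h,\chi_j\}=\chi'(J)\big(\{k,J\}+\partial_\xi p_h\cdot\partial_XJ-\partial_Xw\cdot\partial_\xi J\big).
$$
The three terms are bounded by constant multiples of $R^{-2}$, $\epsilon R^{-1}$ and $R^{-1-\mu}r^{-1}$, and each of these is at most $R^{-1-\mu/2}$.
\end{proof}

\subsection{The corrected momentum}

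\begin{proof}[Proof of Main Lemma \ref{ML3}]
For $R/4<|x|<4R$ and $|\xi|<K$ define
$$
\Xi_R=\sum_{j=(T,\omega)\in\mathcal I_R}\omega\,\chi_j\Big/\sum_{j\in\mathcal I_R}\chi_j .
$$
The denominator is at least one, and $\Xi_R$ is a convex combination of vectors within $3\sqrt d\,R^{-\theta}$ of $\xi$. Lemma \ref{lem:local}, the bound on the size of $\mathcal I_R$ and the choice of $\theta$ give
\begin{gather*}
|\Xi_R-\xi|\lesssim R^{-\theta},\qquad
|\{p_h,\Xi_R\}|\lesssim R^{d(d+1)\theta-1-\mu/2}\le R^{-1-\theta},\\
|\partial^\alpha\Xi_R|\lesssim R^{(d+1)^2\theta|\alpha|}\le R^{\delta|\alpha|}.
\end{gather*}

Take a nonnegative dyadic partition of unity $1=\psi_*(x)+\sum_{R\ge R_0}\psi_R(x)$, with $\psi_*$ supported in $|x|\le R_0$ and $\psi_R$ supported in $R/2\le|x|\le2R$. Set
$$
\Xi=\psi_*\,\xi+\sum_{R\ge R_0}\psi_R\,\Xi_R .
$$
The brackets of $p_h$ with the members of the partition add up to zero. Therefore
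$$
\{p_h,\Xi\}=-\psi_*\,\partial_xp_h+\sum_{R\ge R_0}\Big(\psi_R\{p_h,\Xi_R\}+\{p_h,\psi_R\}(\Xi_R-\xi)\Big).
$$
The last sum is $\cO(\eabs x^{-1-\theta})$, and $\Xi-\xi=\cO(\eabs x^{-\theta})$, with constants independent of $R_0$. Both vanish for $|x|\le R_0/2$. The lemma follows with $\nu=\theta/2$ and $\rho=R_0$, provided $R_0$ is large enough in terms of $\kappa$.
\end{proof}

\end{document}
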